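\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\scrX}{\mathscr{X}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\chab}{\mathrm{chab}}
\newcommand{\Lbar}{\overline{L}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[The Chabauty--Coleman bound via the residue theorem]
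{The Chabauty--Coleman bound at a prime of bad reduction via the residue theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a curve of genus $g\geq 2$ over a number field $K$ whose Jacobian
has rank $r<g$, and let $\scrX$ be a proper regular model of $X$ at a prime
$\pp$ lying over an unramified prime $p>2r+2$. We give a short proof of the
theorem of Katz and Zureick-Brown that
$\#X(K)\leq \#\scrX_\pp^{\sm}(\F_\pp)+2r$. The idea is to carry out the
classical proof of Clifford's theorem on the generic fiber, up to $p$-adically
small errors, and to control the errors by the residue theorem and the maximum
principle. Neither semistable reduction nor divisor theory on graphs or
singular curves is needed.
\end{abstract}

\maketitle

\section{Introduction}
\label{S:introduction}

Throughout, $X$ is a smooth, projective, geometrically integral curve of genus
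$g\geq 2$ over a number field $K$, with Jacobian $J$, and $r$ is the rank of
$J(K)$. We fix a rational prime $p$ unramified in $K$ and a prime $\pp$ of $K$
dividing it. The set $X(K)$ is finite by Faltings \cite{Fal}. For $r<g$ this
had been shown by Chabauty \cite{Cha}, whose $p$-adic argument was made
quantitative by Coleman.

\begin{theorem}[\cite{Col}]
\label{T:coleman}
If $r<g$, $p>2g$, and $X$ has good reduction at $\pp$, then
\[ \#X(K)\leq \#X(\F_\pp)+2g-2. \]
\end{theorem}

Lorenzini and Tucker allowed arbitrary reduction. Let $\scrX$ be a proper
regular model of $X$ over $\calO_{K_\pp}$, and write $\scrX_\pp^{\sm}$ for the
smooth locus of its special fiber.

\begin{theorem}[{\cite[Section 1]{LT}}]
If $r<g$ and $p>2g$, then
\[ \#X(K)\leq \#\scrX_\pp^{\sm}(\F_\pp)+2g-2. \]
\end{theorem}

They also asked whether $2g-2$ can be lowered to $2r$. Stoll showed that it can
at a prime of good reduction, by letting the differential in Coleman's argument
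vary with the residue class.

\begin{theorem}[{\cite[Corollary 6.7]{Sto}}]
Under the assumptions of Theorem \ref{T:coleman},
\[ \#X(K)\leq \#X(\F_\pp)+2r. \]
\end{theorem}

\subsection{Main Result}

Katz and Zureick-Brown answered the question in general. The purpose of this
paper is to give a simpler proof of their theorem.

\begin{theorem}[{\cite[Theorem 1.4]{KZB}}]
\label{T:main}
Assume that $r<g$ and that the prime $p>2r+2$ is unramified in $K$. For every
prime $\pp$ of $K$ above $p$ and every proper regular model $\scrX$ of $X$ over
$\calO_{K_\pp}$,
\[ \#X(K)\leq \#\scrX_\pp^{\sm}(\F_\pp)+2r. \]
\end{theorem}

\begin{remark}
The assumptions on $p$ are used only to count the zeros of a power series, in
Lemma \ref{L:newton}. The geometric part of the proof is valid at every prime.
\end{remark}

\subsection{New ideas -- approximate polar parts}

Let $V\neq 0$ be a subspace of codimension $c$ in $H^0(X_{K_\pp},\Omega^1)$.
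For $Q\in\scrX_\pp^{\sm}(\F_\pp)$, let $n_Q$ be the least order of vanishing at
$Q$ of the reduction of a suitably rescaled nonzero element of $V$. The method
of Chabauty and Coleman reduces Theorem \ref{T:main} to the inequality
\begin{equation}
\label{E:goal}
d:=\sum_Q n_Q\leq 2c.
\end{equation}

If $\scrX$ is smooth, this is Clifford's theorem for the divisor $D=\sum n_QQ$
on $\scrX_\pp$ \cite[Theorem 6.4]{Sto}. Recall the classical argument. By
Riemann--Roch, the functions with poles bounded by $D$ form a space of
dimension at least $d-c+1$. Multiplying them by differentials vanishing on $D$
gives a bilinear map, without zero divisors, into the $g$-dimensional space of
regular differentials. A dimension count, known as Hopf's lemma, then yields
$(d-c+1)+(g-c)-1\leq g$, which is \eqref{E:goal}.

On a reducible or nonreduced fiber, two nonzero sections may have product zero,
and the argument breaks down (compare \cite[Remark 4.17]{Oss}). We therefore
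stay on the generic fiber. Clifford's theorem itself does not apply there, since
$D$ need not lift to a base divisor of $V$; see \cite[Section 1.1]{KRZB} and
Example \ref{Ex:nolift}. Its proof can nevertheless be imitated, in two steps.
\begin{itemize}
\item[(i)] There is a space of functions $f$, of dimension at least $d-c+1$,
whose poles are bounded by a lift of $D$ \emph{up to $p$-adically small terms}
(Proposition \ref{P:functions}). For $\omega\in V$, the polar parts of
$f\omega$ are then smaller than $f\omega$ itself.
\item[(ii)] There are $g$ linear functionals that do not all vanish on any
nonzero differential with small polar parts (Proposition \ref{P:conditions}).
This follows from the residue theorem and the maximum principle.
\end{itemize}
The same dimension count now proves \eqref{E:goal}. The only global properties
of the special fiber that enter are that it is proper and connected.

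\begin{remark}[Comparison with earlier proofs]
Katz and Zureick-Brown pass to a semistable model over a finite extension and
compare the divisors $D$ on the two models. They then prove a Clifford bound
for a new rank function, using the Baker--Norine theory of divisors on graphs
\cite{BN}. Amini and Baker \cite[Section 5]{AB} streamline this by means of
their Riemann--Roch and specialization theorems for metrized complexes. As
noted in \cite{KZB}, one can also use the weighted graphs of Amini and Caporaso
\cite{AC}. See \cite[Section 11]{BJ} and \cite[Section 2]{KRZB} for surveys.
These are the simplest proofs we know of, and each rests on the semistable
reduction theorem and on a combinatorial Riemann--Roch theorem. Section
\ref{S:polar} uses neither, and applies directly to the given model.
\end{remark}

\begin{remark}
The divisor $D$ and the reduction to \eqref{E:goal} come from \cite{LT},
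\cite{Sto} and \cite{KZB}. The proof of Clifford's theorem recalled above is the
textbook one \cite[Section IV.5]{Har}, and Lemma \ref{L:max} is a case of the
usual non-Archimedean maximum principle. Our contribution is steps (i) and (ii).
\end{remark}

\subsection{Organization of the paper}

Section \ref{S:method} contains the standard material on the method of Chabauty
and Coleman. Section \ref{S:polar} proves the Clifford bound \eqref{E:goal},
and Section \ref{S:final} deduces Theorem \ref{T:main}. Section
\ref{S:examples} illustrates the construction with two examples.

\section{The Method of Chabauty and Coleman}
\label{S:method}

Nothing in this section is new; a fuller treatment can be found in \cite{MP}.

\medskip
\textbf{Some notation.} Put $L=K_\pp$. Let $R$ be its ring of integers, $\pi$ a
uniformizer, and $|\cdot|$ the absolute value on an algebraic closure $\Lbar$.
Put $H=H^0(X_L,\Omega^1)$, an $L$-vector space of dimension $g$. For an
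$L$-vector space $W$ we write $W^*$ for its dual and $\overline{W}$ for
$W\otimes_L\Lbar$. Finally, $R((t))=R[[t]][t^{-1}]$.

\subsection{Models and Residue Classes}
\label{ss:models}

A point $P\in X(L)$ extends to a section of $\scrX$, which meets $\scrX_\pp$ in
a point $Q$, the \defi{reduction} of $P$. Because $\scrX$ is regular, $Q$ lies
in $\scrX_\pp^{\sm}(\F_\pp)$ \cite[Section 3.1, Proposition 2]{BLR}. By
Hensel's lemma every point of $\scrX_\pp^{\sm}(\F_\pp)$ arises in this way. The
points of $X(L)$ with reduction $Q$ form the \defi{residue class} of $Q$.

A \defi{parameter} at $P$ is a generator $t\in\calO_{\scrX,Q}$ of the ideal of
the section. By smoothness, the completion of $\calO_{\scrX,Q}$ is $R[[t]]$,
the form $dt$ generates $\Omega^1_{\scrX/R}$ at $Q$, and $t$ maps the residue
class bijectively onto $\pi R$.

Suppose that a rational function $f$, or a rational differential $f\,dt$, on
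$X_L$ has no pole specializing to $Q$ except possibly $P$. Then
$(\pi t)^Nf\in\calO_{\scrX,Q}$ for large $N$, so the Laurent expansion of $f$ at
$P$ lies in $L\otimes_R R((t))$.

\begin{definition}
For a nonzero series $f=\sum a_jt^j\in\Lbar\otimes_R R((t))$, define the
\defi{Gauss norm} and the \defi{reduced order} by
\[
|f|=\max_j|a_j|,\qquad n(f)=\min\{j: |a_j|=|f|\}.
\]
We use the same notation for the differential $f\,dt$.
\end{definition}

The coefficients of $f$ are bounded and lie in a finite extension of $L$, so
the maximum exists. If we scale $f$ to have norm $1$, then $n(f)$ is the order
of its reduction, a nonzero Laurent series over a field. Hence
\begin{equation}
\label{E:mult}
|f_1f_2|=|f_1|\,|f_2|,\qquad n(f_1f_2)=n(f_1)+n(f_2).
\end{equation}
For $0\neq\omega\in H$, the same description shows that the reduced order
depends only on $Q$, and not on $P$ or $t$. We denote it by $n(\omega,Q)$.

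\subsection{$p$-adic Integration}

If $\omega\in H$ has the expansion $\sum_{j\geq0} a_jt^j\,dt$ at $P$, put
\[ I_{\omega}(t)=\sum_{j\geq 0}\frac{a_j}{j+1}\,t^{j+1}. \]
The $p$-adic logarithm is a homomorphism $\log\colon J(L)\to H^*$ such that
\begin{equation}
\label{E:log}
\log([P'-P])(\omega)=I_\omega(t(P'))
\end{equation}
for every $P'$ in the residue class of $P$; see \cite[Section 1]{LT} or
\cite[Sections 4, 5 and Appendix A]{MP}.

Let $V_{\chab}\subset H$ be the annihilator of $\log J(K)$. As $\log$ kills
torsion, $\log J(K)$ spans a subspace of dimension at most $r$. Thus
$V_{\chab}$ has codimension at most $r$ in $H$, and it is nonzero when $r<g$.

\subsection{Newton Polygons}

We use Strassmann's theorem \cite[Chapter 4]{Cas}: if
$\sum b_mz^m\in L[[z]]$ is nonzero and $b_m\to0$, then its number of zeros in
$R$ is at most the largest index $m$ for which $|b_m|$ is maximal.

\begin{lemma}[{Compare \cite[Proposition 6.3]{Sto}}]
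\label{L:newton}
Let $Q\in\scrX_\pp^{\sm}(\F_\pp)$ and $0\neq\omega\in V_{\chab}$, and put
$n=n(\omega,Q)$. If $p$ is unramified in $K$ and $p>n+2$, then at most $n+1$
points of $X(K)$ reduce to $Q$.
\end{lemma}

\begin{proof}
We may assume that there is such a point $P$. Expand $\omega$ at $P$ and scale
it to have norm $1$. Since $\pi R=pR$, by \eqref{E:log} the points in question
give distinct zeros $z\in R$ of
\[ I_\omega(pz)=\sum_{m\geq1}b_mz^m,\qquad b_m=a_{m-1}p^m/m. \]
Let $v$ be the valuation with $v(p)=1$. As $a_n$ and $n+1$ are units,
$v(b_{n+1})=n+1$. For $m\geq n+2$ we have $v(b_m)\geq m-v(m)\geq n+2$. The last
inequality is clear if $v(m)=0$, and if $v(m)=e\geq 1$ then
$m-e\geq p^e-e\geq p-1\geq n+2$. Now apply Strassmann's theorem.
\end{proof}

\subsection{The Chabauty divisor}

\begin{definition}[\cite{Sto}, \cite{KZB}]
Assume $r<g$. The \defi{Chabauty divisor} is
\[
D_{\chab}=\sum_{Q\in\scrX_\pp^{\sm}(\F_\pp)}n_Q\,Q,\qquad
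n_Q=\min\{n(\omega,Q):0\neq\omega\in V_{\chab}\}.
\]
\end{definition}

In view of Lemma \ref{L:newton}, what remains is to show that
$\deg D_{\chab}\leq 2r$.

\section{Approximate polar parts}
\label{S:polar}

In this section we prove \eqref{E:goal}, with no assumption on $p$. Fix points
$P_1,\dots,P_s\in X(L)$, $s\geq1$, with distinct reductions $Q_1,\dots,Q_s$ and
with parameters $t_1,\dots,t_s$.

\subsection{The residue pairing}

Let $A$ be the space of regular functions, and $B$ the space of regular
differentials, on $X_L\setminus\{P_1,\dots,P_s\}$. We identify an element
$\phi$ of $\overline A$ or $\overline B$ with the tuple of its Laurent
expansions at the $P_i$. By Subsection \ref{ss:models}, if $\phi\neq0$ then the
$i$th expansion has a Gauss norm $|\phi|_i$ and a reduced order $n_i(\phi)$.

For any tuple $\phi$ of such series, let $\|\phi\|$ be the largest absolute
value of a coefficient. Write $\phi=\phi_-+\phi_+$, where the \defi{polar part}
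$\phi_-$ consists of the terms with negative exponent. Put
\[
\calP=\bigoplus_{i}t_i^{-1}L[t_i^{-1}],\qquad
\calP_R=\bigoplus_{i}t_i^{-1}R[t_i^{-1}].
\]
For a tuple $\xi$ of series and a tuple $\eta$ of differentials, set
\[ \langle\xi,\eta\rangle=\sum_i\Res_{t_i=0}(\xi_i\eta_i). \]
Then $|\langle\xi,\eta\rangle|\leq\|\xi\|\,\|\eta\|$, and pairing with the
monomial $t_i^{-j-1}\in\calP_R$ extracts the coefficient of $t_i^j\,dt_i$. We
need two classical facts about the smooth curve $X_L$, namely the residue
theorem and Serre duality in its Mittag-Leffler form \cite[Chapter II]{Ser}.
\begin{itemize}
\item[(R)] If $h\in\overline A$ and $\eta\in\overline B$, then
$\langle h,\eta\rangle=0$.
\item[(ML)] If $\xi\in\calP$ and $\langle\xi,H\rangle=0$, then $\xi=h_-$ for
some $h\in A$, which is unique up to an additive constant.
\end{itemize}

\subsection{Functions with almost bounded poles}

The first proposition takes the place of Riemann--Roch on the special fiber.

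\begin{proposition}
\label{P:functions}
Let $V\subset H$ be a subspace of codimension $c$. Let $m_1,\dots,m_s\geq0$ be
integers such that $n_i(\omega)\geq m_i$ for all $i$ and all nonzero
$\omega\in V$, and put $d=\sum m_i$.
\begin{itemize}
\item[(1)] We have $n_i(\omega)\geq m_i$ for all $i$ and all nonzero
$\omega\in\overline V$.
\item[(2)] There is a finite-dimensional subspace $F\subset A$ with
$\dim F\geq d-c+1$ such that $n_i(f)\geq -m_i$ for all $i$ and all nonzero
$f\in\overline F$.
\end{itemize}
\end{proposition}

\begin{proof}
Fix $i$, and for $l\geq 0$ let $a_l\in V^*$ be the coefficient of
$t_i^l\,dt_i$. These functionals are bounded and span $V^*$, so their $R$-span
$M$ is a lattice in $V^*$. The dual lattice is
$\{\omega\in V:|\omega|_i\leq1\}$. If $j<m_i$, then by hypothesis $a_j$ takes
values in $\pi R$ on the dual lattice, so $a_j\in\pi M$. In other words, there
are relations
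\begin{equation}
\label{E:relation}
a_j=\pi\sum_{l\geq0}\gamma_{jl}\,a_l\quad\text{on }V\qquad(0\leq j<m_i),
\end{equation}
where the $\gamma_{jl}\in R$ are almost all zero. They persist on
$\overline V$ and give $|a_j(\omega)|\leq|\pi|\,|\omega|_i$ there, which proves
(1).

The relations \eqref{E:relation} also say that the polar parts
\[
\xi_{ij}=t_i^{-j-1}-\pi\sum_{l\geq0}\gamma_{jl}\,t_i^{-l-1}\qquad(0\leq j<m_i)
\]
are orthogonal to $V$. Now let $i$ vary. The $\xi_{ij}$ reduce modulo $\pi$ to
distinct monomials, so their span $\Xi\subset\calP$ has dimension $d$. Since
$\langle\Xi,V\rangle=0$, orthogonality to $H$ imposes at most $c$ conditions on
$\Xi$. By (ML), the space
\[ F=\{f\in A: f_-\in\Xi\}, \]
which contains the constants, has finite dimension at least $d-c+1$.

Let $0\neq f\in\overline F$ have polar part $\sum_j\beta_j\xi_{ij}$ at $P_i$.
If this is zero, then $n_i(f)\geq0$. Otherwise put $\beta=\max_j|\beta_j|>0$.
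Some coefficient of $f$ at $P_i$ has absolute value $\beta$, while those with
exponent less than $-m_i$ have absolute value at most $|\pi|\beta$. Hence
$n_i(f)\geq-m_i$.
\end{proof}

\subsection{Differentials with small polar parts}

We begin with an integral form of (ML).

\begin{lemma}[Maximum principle]
\label{L:max}
If $\xi\in\calP_R$ and $\langle\xi,H\rangle=0$, then $\xi=h_-$ for some
$h\in A$ with $\|h\|\leq1$.
\end{lemma}

\begin{proof}
By (ML) there is an $h\in A$ with $h_-=\xi$ whose constant term at $P_1$ is
zero. Let $C$ be the special fiber with its reduced structure. It is enough to
show that $h$ has no pole along a component of $C$, for then
$t_i^Nh\in\calO_{\scrX,Q_i}\subset R[[t_i]]$ for all $i$ and large $N$.

Suppose that it has one. As $\Gamma$ runs over the components of $C$, write
\[
\max_\Gamma\frac{-\ord_\Gamma h}{\ord_\Gamma\pi}=\frac ab
\]
with positive integers $a,b$, and put $u=\pi^ah^b$. Then $\ord_\Gamma u\geq0$
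for every $\Gamma$, with equality for at least one. Since $\scrX$ is normal,
$u$ is regular away from the sections through the $P_i$. So $u|_C$ is a regular
function on $C\setminus\{Q_1,\dots,Q_s\}$, and it is not identically zero.

The expansion of $u$ at $P_i$ lies in $R((t_i))$, and its reduction is the
expansion of $u|_C$ at the smooth point $Q_i$. If this reduction is nonzero,
then $|u|_i=1$, so $|h|_i>1$, and by \eqref{E:mult} its order is $b\,n_i(h)$.
As $\|h_-\|\leq 1<|h|_i$, this order is nonnegative. For $i=1$ it is positive,
by our choice of constant term.

Thus $u|_C$ is regular on all of $C$ and vanishes at $Q_1$. But $C$ is proper
and reduced, and it is connected by Zariski's connectedness theorem, so
$H^0(C,\calO_C)$ is a field. Therefore $u|_C=0$, a contradiction.
\end{proof}

The next proposition takes the place of the equality $h^0(\Omega^1)=g$ on the
special fiber.

\begin{proposition}
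\label{P:conditions}
There exist $\theta_1,\dots,\theta_g\in\calP$ with the following property: if
$0\neq\eta\in\overline B$ and
$\langle\theta_1,\eta\rangle=\dots=\langle\theta_g,\eta\rangle=0$, then
$n_i(\eta)<0$ for some $i$.
\end{proposition}

\begin{proof}
The pairing maps $\calP_R$ onto a bounded $R$-submodule of $H^*$, which is
therefore free of rank at most $g$. Choose $\theta_1,\dots,\theta_g\in\calP_R$
whose images generate it, and let $\eta$ be as in the statement.

Let $\mu=t_i^{-j-1}$ be any monomial in $\calP_R$. For suitable
$\lambda_\nu\in R$, the element $\mu-\sum\lambda_\nu\theta_\nu$ of $\calP_R$ is
orthogonal to $H$. By Lemma \ref{L:max}, it equals $h_-$ for some $h\in A$ with
$\|h\|\leq1$. By (R),
\[
\langle\mu,\eta\rangle=\langle h_-,\eta\rangle=-\langle h_+,\eta\rangle
=-\langle h_+,\eta_-\rangle,
\]
so $|\langle\mu,\eta\rangle|\leq\|\eta_-\|$. As $\mu$ varies,
$\langle\mu,\eta\rangle$ runs through all the coefficients of $\eta_+$. Hence
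$\|\eta\|$ is attained by a coefficient with negative exponent at some $P_i$,
and for this $i$ we have $n_i(\eta)<0$.
\end{proof}

\subsection{Clifford Bounds}

\begin{proposition}
\label{P:clifford}
Let $V\subset H$ be a nonzero subspace of codimension $c$, and put
$m_i=\min\{n(\omega,Q_i):0\neq\omega\in V\}$. Then $\sum_i m_i\leq 2c$.
\end{proposition}

\begin{proof}
Suppose that $d=\sum m_i>2c$. Take $F$ from Proposition \ref{P:functions} and
$\theta_1,\dots,\theta_g$ from Proposition \ref{P:conditions}. The variety
$\PP(\overline F)\times\PP(\overline V)$ has dimension at least
\[ (d-c)+(g-c-1)\geq g. \]
In the Segre embedding, the $g$ bilinear equations
$\langle\theta_\nu,f\omega\rangle=0$ are linear. By the projective dimension
theorem \cite[Theorem I.7.2]{Har}, they have a common solution with
$0\neq f\in\overline F$ and $0\neq\omega\in\overline V$. Then $f\omega$ is a
nonzero element of $\overline B$, and \eqref{E:mult} and Proposition
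\ref{P:functions} give
\[ n_i(f\omega)=n_i(f)+n_i(\omega)\geq-m_i+m_i=0 \]
for every $i$. This contradicts Proposition \ref{P:conditions}.
\end{proof}

\section{Bounding the degree of the Chabauty Divisor}
\label{S:final}

\begin{theorem}
\label{T:degree}
If $r<g$, then $\deg D_{\chab}\leq2r$.
\end{theorem}

\begin{proof}
We may assume that $\scrX_\pp^{\sm}(\F_\pp)=\{Q_1,\dots,Q_s\}$ is nonempty.
Lift each $Q_i$ to a point $P_i\in X(L)$, and apply Proposition
\ref{P:clifford} to $V_{\chab}$, which is nonzero of codimension at most $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
For each $Q\in\scrX_\pp^{\sm}(\F_\pp)$, Theorem \ref{T:degree} gives
$n_Q+2\leq 2r+2<p$. So Lemma \ref{L:newton} applies to any nonzero
$\omega\in V_{\chab}$ with $n(\omega,Q)=n_Q$. Every point of $X(K)$ reduces to
one of these points $Q$, and hence
\[
\#X(K)\leq\sum_{Q\in\scrX_\pp^{\sm}(\F_\pp)}(1+n_Q)
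\leq\#\scrX_\pp^{\sm}(\F_\pp)+2r.\qedhere
\]
\end{proof}

\section{Examples}
\label{S:examples}

A curve with bad reduction that attains the bound of Theorem \ref{T:main} is
given in \cite[Section 5]{KZB}. The examples below concern the constructions of
Section \ref{S:polar}.

\begin{example}[Equality in the Clifford bound]
Let $p$ be odd and let $X_L$ be the hyperelliptic curve $y^2=G(x)$, with
$G\in R[x]$. Let $1\leq c<g$, and suppose that $e_1,\dots,e_c\in R$ are
distinct modulo $\pi$ and that each $G(e_\nu)$ is the square of a unit. The $2c$
points $(e_\nu,\pm\sqrt{G(e_\nu)})$ reduce to distinct smooth points of the
Weierstrass model. Take $\scrX$ to be a desingularization that leaves the smooth
locus unchanged. The differentials vanishing at these points form a subspace $V$
of codimension $c$, so Proposition \ref{P:clifford} is sharp. Here one can take
all $\gamma_{jl}=0$, and then $F$ is spanned by $1$ and the functions
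$1/(x-e_\nu)$.
\end{example}

\begin{example}[The error terms are needed]
\label{Ex:nolift}
As in the last example of \cite{KZB}, let $X_L$ be non-hyperelliptic with good,
hyperelliptic reduction. Suppose that $Q_1\neq Q_2$ are $\F_\pp$-points
exchanged by the hyperelliptic involution. Let $V\subset H$ be a hyperplane
lifting the space of differentials on $\scrX_\pp$ that vanish at $Q_1$ and
$Q_2$. Then $c=1$ and $m_1=m_2=1$. The canonical map of $X_L$ is an embedding,
so $V$ has no base divisor of degree $2$, and only constant functions have poles
bounded by $P_1+P_2$. Yet Proposition \ref{P:functions} gives $\dim F\geq2$.
The nonconstant elements of $F$ have poles of higher order, which disappear on
reduction.
\end{example}

\end{document}
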